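# On the quantum dynamics of noncanonically coupled anharmonic oscillators and its hidden Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noncanonically coupled oscillators and tops with arbitrary polynomial Hamiltonians are quantized. The quantum dynamics has a hidden self-adjoint Hamiltonian, preserves the operator relations of the isotopic pair, and has the right classical limit. For harmonic oscillators it is Juriev's dynamics. Otherwise it involves an auxiliary Bose field, and closed operator equations are proved to be impossible: their least possible defect has order exactly $\hbar^{1/2}$. For generic coupling constants the construction covers every nonconstant classical motion of the oscillators that representations of the pair can describe.

When the Poisson brackets of each of two Hamiltonian systems depend on the state of the other, the joint motion is in general not Hamiltonian. Juriev [1] described such magnetic-type interactions by isotopic pairs, which are close to the anti-Jordan pairs of [2], and proposed to quantize them by representations of these pairs [3]. For two harmonic oscillators he showed that the operator equations come from a hidden Hamiltonian and therefore preserve the relations of the pair [4,5]. For anharmonic oscillators he found that splitting a representation destroys all higher terms of the equations. This left them without a quantization related to the classical motion [5, §2.5].

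This paper constructs such a quantization for all polynomial Hamiltonians (Theorem 2). It also shows that the construction is optimal in two respects. For generic coupling constants, no further nonconstant trajectories can be obtained from any representation (Theorem 1). Outside the harmonic case, no quantization can satisfy closed operator equations to a better order in $\hbar$ (Theorem 3). Theorems 2 and 3 hold in every dimension $n\ge2$, so they also apply to the coupled Euler–Arnold tops of [1].

The relations are prescribed here, unlike in the inverse problem [6] of finding some algebra preserved by given equations. The idea of quantizing a non-Hamiltonian flow by a Lindblad generator is known [7], and such generators have been constructed algebraically for all planar polynomial flows [8]. Classical limits of given Lindblad evolutions are studied in [9]. We combine this idea with the Hudson–Parthasarathy dilation [10] and with jumps modelled on Kurtz's approximation of differential equations [11]. One step towards Theorem 3 is a nonlinear version of the old observation that damping without noise destroys commutation relations [12].

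## 1. Isotopic pairs of coupled oscillators and tops.

### 1.1. Algebraic definitions

An isotopic pair [1] consists of two spaces $V_1,V_2$ with Lie brackets $[\xi,\xi']_\alpha$ on $V_1$ and $[\alpha,\alpha']_\xi$ on $V_2$. These *isocommutators* depend linearly on $\alpha\in V_2$ and $\xi\in V_1$, respectively. They also obey a compatibility identity, which we shall not need.

**Definition 1** (cf. [3]). An *$\hbar$-representation* assigns operators $\hat\xi,\hat\alpha$ linearly to the elements of $V_1,V_2$ so that
$$\hat\xi\hat\alpha\hat\xi'-\hat\xi'\hat\alpha\hat\xi=i\hbar\,\widehat{[\xi,\xi']_\alpha},\qquad \hat\alpha\hat\xi\hat\alpha'-\hat\alpha'\hat\xi\hat\alpha=i\hbar\,\widehat{[\alpha,\alpha']_\xi}.$$

Dividing the operators $\hat\xi$ by $i\hbar$ gives a representation in the sense of [3,5].

Multiply the first relation by $\hat\alpha'$ on the right and the second by $\hat\xi'$ on the left. Their sum is
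$$[\hat\xi\hat\alpha,\hat\xi'\hat\alpha']=i\hbar\big(\widehat{[\xi,\xi']_\alpha}\,\hat\alpha'+\hat\xi'\,\widehat{[\alpha,\alpha']_\xi}\big).\tag{1}$$

### 1.2. The vector pair and its dynamical equations

For $n\ge2$ let $\mathcal V_n$ be the pair with bases $x_1,\dots,x_n$ and $y_1,\dots,y_n$ and isocommutators
$$[x_i,x_k]_{y_j}=\delta_{ij}x_k-\delta_{jk}x_i,\qquad [y_j,y_l]_{x_i}=\delta_{il}y_j-\delta_{ij}y_l.$$
It is the pair of columns $x_i=e_i$ and rows $y_j=-e_j^T$.

Regard the basis vectors as coordinates $z=(x,y)$ on $\mathbb R^{2n}$, and let $\mathcal H_1(x)$, $\mathcal H_2(y)$ be real polynomials. The dynamical equations of [1,5] are $\dot x_k=\sum_{i,j}\partial_i\mathcal H_1\,y_j\,[x_i,x_k]_{y_j}$ and the same with the two spaces interchanged. For $\mathcal V_n$ they read
$$\dot x=\ell\,\nabla\mathcal H_1(x),\qquad \dot y=\ell\,\nabla\mathcal H_2(y),\qquad \ell_{ij}=x_iy_j-x_jy_i.\tag{2}$$
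We write $v$ for this vector field and $\varphi_t$ for its flow. Both Hamiltonians are integrals, so the flow is complete if their level sets are compact. For $n=3$ and quadratic Hamiltonians, (2) describes the coupled tops of [1, §2.2].

We call the Hamiltonians *harmonic* if, up to additive constants, $\mathcal H_1=\lambda|x|^2$ and $\mathcal H_2=\lambda|y|^2$ with the same $\lambda\in\mathbb R$.

### 1.3. The oscillator pair

This pair [5] has bases $p,q,r$ and $a,b,c$. Its nonzero isocommutators are
$$[p,q]_a=2\varepsilon_1q,\quad [p,q]_b=2\varepsilon_1p,\quad [p,q]_c=\varepsilon_3r,\quad [p,r]_a=\varepsilon_2r,\quad [q,r]_b=-\varepsilon_2r,$$
$$[a,b]_p=2\tilde\varepsilon_1b,\quad [a,b]_q=2\tilde\varepsilon_1a,\quad [a,b]_r=\tilde\varepsilon_3c,\quad [a,c]_p=\tilde\varepsilon_2c,\quad [b,c]_q=-\tilde\varepsilon_2c,$$
where $\tilde\varepsilon_1=-\varepsilon_1$, $\varepsilon_2-\tilde\varepsilon_2=2\varepsilon_1$ and $\varepsilon_3\tilde\varepsilon_3=\varepsilon_2\tilde\varepsilon_2$.

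We take the constants real and *generic*, meaning that all six are nonzero and $\varepsilon_2+\tilde\varepsilon_2\ne0$. A common factor can be absorbed in the Hamiltonians and in $\hbar$ (its sign by complex conjugation). So we put $2\varepsilon_1=1$.

For Hamiltonians $\mathcal H_1(P,Q)$ and $\mathcal H_2(A,B)$, and with $T=QA+PB$, the dynamical equations are
$$\begin{aligned}
\dot P&=-(T+\varepsilon_3RC)\,\partial_Q\mathcal H_1, & \dot A&=(T-\tilde\varepsilon_3RC)\,\partial_B\mathcal H_2,\\
\dot Q&=(T+\varepsilon_3RC)\,\partial_P\mathcal H_1, & \dot B&=-(T-\tilde\varepsilon_3RC)\,\partial_A\mathcal H_2,\\
\dot R&=\varepsilon_2R\,(A\partial_P\mathcal H_1-B\partial_Q\mathcal H_1), & \dot C&=\tilde\varepsilon_2C\,(P\partial_A\mathcal H_2-Q\partial_B\mathcal H_2).
\end{aligned}\tag{3}$$

The elements $x=(p,q)$, $y=(a,-b)$ span a subpair $\mathcal V_2$, which is also the quotient of the pair by $r$ and $c$. On the invariant subspace $R=C=0$, system (3) becomes (2) with $\ell_{12}=-T$. The Hamiltonians $P^2+V(Q^2)$, $A^2+V(B^2)$ of [5] are harmonic only when $V(s)=s+\mathrm{const}$.

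## 2. Classical and quantum dynamics with polynomial Hamiltonians.

### 2.1. Classical dynamics and the transport of brackets

Let $\{\cdot,\cdot\}$ be the canonical bracket on $\mathbb R^{2n}$, with $\{x_i,y_j\}=\delta_{ij}$. Let $\mathfrak m$ be the span of the functions $x_iy_j$. In any $\hbar$-representation of $\mathcal V_n$, send $x_iy_j$ to $\hat x_i\hat y_j$. By (1),
$$[\hat x_i\hat y_j,\hat x_k\hat y_l]=i\hbar(\delta_{il}\hat x_k\hat y_j-\delta_{jk}\hat x_i\hat y_l),$$
that is,
$$[\hat m,\hat m']=i\hbar\,\widehat{\{m,m'\}},\qquad m,m'\in\mathfrak m.\tag{4}$$
The commutators of the coordinates themselves are not prescribed. This leads to the following notion.

**Definition 2.** A point $z_0$ is *admissible* if there is a real skew-symmetric matrix $\pi$ such that
$$\sum_{\mu,\nu}\pi^{\mu\nu}\,\partial_\mu(m\circ\varphi_t)(z_0)\,\partial_\nu(m'\circ\varphi_t)(z_0)=\{m,m'\}(\varphi_tz_0)\tag{5}$$
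for all $m,m'\in\mathfrak m$ and all $t$ in some interval $[0,\tau]$, $\tau>0$.

Both sides are analytic in $t$. Hence (5) then holds on the whole interval of existence of the trajectory, negative times included.

**Proposition.** *If the Hamiltonians are not harmonic, the admissible points lie in a proper algebraic subset of $\mathbb R^{2n}$.*

*Proof.* The Taylor coefficients of (5) at $t=0$ form a linear system for the finitely many entries of $\pi$, with coefficients polynomial in $z_0$. Outside a proper algebraic subset, its matrix and its augmented matrix both attain their largest ranks. Outside that subset, therefore, either every point is admissible or none is. We exclude the first alternative.

Since $\ell u=(y\cdot u)x-(x\cdot u)y$ for every vector $u$, equations (2) give
$$\dot\ell=-g\,\ell,\qquad g=x\cdot\nabla\mathcal H_2(y)-y\cdot\nabla\mathcal H_1(x).$$
Let $E=\{\ell=0\}$ be the set where $x$ and $y$ are parallel.

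*Case 1: $g$ does not vanish identically on $E$.* Choose $z_*\in E$ with $x_*\neq0$, $y_*\ne0$ and $g(z_*)\ne0$. After reversing time if necessary, we have $g\ge\gamma>0$ and $x,y\ne0$ on a closed ball $K$ about $z_*$.

While a trajectory is in $K$, we have $|\ell(t)|\le e^{-\gamma t}|\ell(0)|$ and $|v|\le\kappa|\ell|$ for a constant $\kappa$. The length of the trajectory is thus at most $\kappa|\ell(0)|/\gamma$. So every trajectory starting at a point $z_0$ close enough to $z_*$ stays in $K$ and converges to some $z_\infty\in E\cap K$.

Let $\zeta(t)$ solve the variational equation along it, and put $\vartheta=d\ell(\zeta)$. Then $\dot\vartheta=-g\vartheta-dg(\zeta)\,\ell$. After enlarging $\kappa$, we have almost everywhere
$$\tfrac d{dt}|\zeta|\le\kappa|\vartheta|+\kappa|\ell||\zeta|,\qquad \tfrac d{dt}|\vartheta|\le-\gamma|\vartheta|+\kappa|\ell||\zeta|.$$
Since $|\ell|$ is integrable in time, Gronwall's inequality shows that $|\zeta|+(\kappa/\gamma)|\vartheta|$ is bounded. The second inequality then gives $\vartheta\to0$.

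Thus $d(m\circ\varphi_t)$ stays bounded at $z_0$, while $d(\ell_{ij}\circ\varphi_t)\to0$. If $z_0$ were admissible, (5) would give $\{m,\ell_{ij}\}(z_\infty)=0$ for all $m,i,j$. The $\ell_{ij}$ generate the simultaneous rotations of $x$ and $y$, so $x_\infty y_\infty^T$ would commute with all skew-symmetric matrices. This is impossible, because it is a nonzero multiple of the orthogonal projection onto a line. Hence a whole neighbourhood of $z_*$ is inadmissible.

*Case 2: $g=0$ on $E$.* Put $x=se$ and $y=s'e$, where $|e|=1$ and $s,s'\ne0$. Then
$$\frac1s\,\frac d{ds}\mathcal H_1(se)=\frac1{s'}\,\frac d{ds'}\mathcal H_2(s'e),$$
so both sides depend only on $e$. Up to constants, the two Hamiltonians are therefore the same quadratic form $\frac12u\cdot Su$, with $S$ symmetric. It follows that $g\equiv0$ and that $\ell$ is conserved.

The function $\sigma=x\cdot y\in\mathfrak m$ satisfies $\{\sigma,\ell_{ij}\}=0$ and
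$$\dot\sigma=|x|^2\,(y\cdot Sy)-|y|^2\,(x\cdot Sx).$$
Differentiate (5) at $t=0$ with $m=\sigma$ and $m'=\ell_{ij}$. This gives $\sum\pi^{\mu\nu}\partial_\mu\dot\sigma\,\partial_\nu\ell_{ij}=0$. Now $\dot\sigma$ is a polynomial in elements of $\mathfrak m$. By (5) at $t=0$ and the Leibniz rule, the last sum equals $\{\dot\sigma,\ell_{ij}\}(z_0)$.

If the admissible points are dense, $\dot\sigma$ is therefore $SO(n)$-invariant and equals its average over $SO(n)$. Averaging replaces $S$ by a scalar matrix, so $\dot\sigma=0$. Then $x\cdot Sx/|x|^2$ is constant, and the Hamiltonians are harmonic. ∎

### 2.2. Representations and their classical limits

**Definition 3.** A *quantization* of a classical trajectory $z(t)$, $0\le t\le\tau$, consists of the following data for each $\hbar\in(0,1]$: an inner product space $\mathcal D$, a unit vector $\Psi\in\mathcal D$, and symmetric operators $\hat z^\mu_t:\mathcal D\to\mathcal D$. They must satisfy two conditions.

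1. For each $t$, the $\hat z^\mu_t$ form an $\hbar$-representation.
2. If $W_t$ is a product of $k$ of the operators $\delta^\mu_t=\hat z^\mu_t-z^\mu(t)$, then $W_t\Psi$ is continuous in $t$, and $\|W_t\Psi\|=O(\hbar^{k/2})$ uniformly in $t$.

The second condition says that the fluctuations have the same order as in a coherent state.

**Theorem 1.** *In every $\hbar$-representation of the generic oscillator pair,*
$$\hat R\hat C=\hat C\hat R=0,\qquad \tilde\varepsilon_2\hat R\hat B=\tilde\varepsilon_3\hat P\hat C,\qquad \tilde\varepsilon_2\hat R\hat A=\tilde\varepsilon_3\hat Q\hat C.$$
*Consequently, a nonconstant trajectory of (3) that has a quantization lies in the subspace $R=C=0$.*

*Proof.* The left side of (1) changes sign when $(\xi,\alpha)$ and $(\xi',\alpha')$ are interchanged. With hats omitted, this gives the operator identity
$$[\xi,\xi']_\alpha\,\alpha'+\xi'\,[\alpha,\alpha']_\xi+[\xi',\xi]_{\alpha'}\,\alpha+\xi\,[\alpha',\alpha]_{\xi'}=0.$$
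Take $(\xi,\alpha,\xi',\alpha')$ equal to $(p,a,r,c)$, $(p,a,r,b)$ and $(q,b,r,a)$ in turn. Using $\varepsilon_2+2\tilde\varepsilon_1=\tilde\varepsilon_2$, we get
$$(\varepsilon_2+\tilde\varepsilon_2)\hat R\hat C=0,\qquad \tilde\varepsilon_2\hat R\hat B-\tilde\varepsilon_3\hat P\hat C=0,\qquad \tilde\varepsilon_3\hat Q\hat C-\tilde\varepsilon_2\hat R\hat A=0.$$
Interchanging the two spaces gives $\hat C\hat R=0$.

Apply these identities to $\Psi$ and let $\hbar\to0$. They then hold for the classical variables at every moment. If $R\ne0$, they force $A=B=C=0$. If $C\ne0$, they force $P=Q=R=0$. All such points are equilibria of (3). ∎

In particular, the terms with $\varepsilon_3$ and $\tilde\varepsilon_3$ in the quantum equations of [5] vanish identically. The identities of Theorem 1 are implicit in the table of the Lie superalgebra in [5]; the proof shows that the central extension allowed there cannot remove them.

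It remains to quantize system (2). We use the Schrödinger operators
$$\hat x_i=x_i,\qquad \hat y_j=-i\hbar\,\partial/\partial x_j\qquad\text{in }L^2(\mathbb R^n).$$
The canonical commutation relations show at once that they form an $\hbar$-representation of $\mathcal V_n$. This representation is not split, and its operators are not nilpotent.

To compare a quantization with closed operator equations, we need one more notion.

**Definition 4.** An *ordering* of a polynomial vector field $v$ is a family of noncommutative polynomials $F^\mu_\hbar$ of bounded degree. Their coefficients must converge as $\hbar\to0$, and the limit must equal $v^\mu$ on commuting variables. The *defect* of a quantization with respect to $F$ is
$$\Delta_\hbar=\max_{\mu}\ \sup_{0\le t\le\tau}\Big\|\hat z^\mu_t\Psi-\hat z^\mu_0\Psi-\int_0^tF^\mu_\hbar(\hat z_s)\Psi\,ds\Big\|.$$

Thus an ordering may contain arbitrary quantum corrections. Solutions of the closed equations $d\hat z_t/dt=F_\hbar(\hat z_t)$ have zero defect.

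### 2.3. Quantum dynamics and the hidden Hamiltonian

Let $\mathrm{Op}$ denote Weyl quantization. We use the following standard facts [13, Ch. 4].

* **(W1)** $\mathrm{Op}(f)\mathrm{Op}(f')=\mathrm{Op}(f\#f')$, where $f\#f'\sim ff'+\frac{i\hbar}2\{f,f'\}+\cdots$. The term with $\hbar^j$ has $j$ derivatives on each factor. The series is finite and exact if one factor is a polynomial. For Schwartz factors it is asymptotic in operator norm.
* **(W2)** $\|\mathrm{Op}(f)\|$ is bounded by a Schwartz seminorm of $f$, uniformly in $\hbar$.
* **(W3)** The unitary Weyl translations $D_e$, $e\in\mathbb R^{2n}$, satisfy $D_e^*\,\mathrm{Op}(f)\,D_e=\mathrm{Op}(f(\cdot+e))$.
* **(W4)** In the coherent state $\psi_{z_0}$, the expectation of $\mathrm{Op}(f)$ is the mean of $f$ for the Gaussian measure with centre $z_0$ and covariance $\frac\hbar2I$.

We also use the Hudson–Parthasarathy theorem in its group form [10]. Let $H=H^*$ and $L_1,\dots,L_d$ be bounded operators on a Hilbert space. Let $\mathcal F$ be the Bose Fock space over $L^2(\mathbb R;\mathbb C^d)$, with vacuum $\Omega$, annihilation processes $\mathsf a_k$ and second-quantized time shift $\Theta_t$. Then the equation
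$$dY_t=\Big(\sum_k(L_k\,d\mathsf a_k^\dagger-L_k^*\,d\mathsf a_k)-\big(iH+\tfrac12\sum_kL_k^*L_k\big)dt\Big)Y_t,\qquad Y_0=1,$$
has a unique solution, which is unitary. The family $\Theta_tY_t$, $t\ge0$, extends to a strongly continuous unitary group. The maps $O\mapsto\langle\Omega|Y_t^*(O\otimes1)Y_t|\Omega\rangle$ form the semigroup with generator
$$O\mapsto i[H,O]+\sum_k\big(L_k^*OL_k-\tfrac12L_k^*L_kO-\tfrac12OL_k^*L_k\big).\tag{6}$$

**Construction.** Fix $\lambda\in\mathbb R$; in the harmonic case take the $\lambda$ of §1.2. Put
$$N=1+\sum_\mu(\hat z^\mu)^2,\qquad \hat H_0=-\lambda\sum_{i<j}\hat\ell_{ij}^{\,2}.$$
The operator $\hat H_0$ preserves the finite-dimensional eigenspaces of $N$, which defines it as a self-adjoint operator. Up to a constant, its symbol is $-\lambda(|x|^2|y|^2-(x\cdot y)^2)$. The Hamiltonian field of this symbol is $v_0=(2\lambda\ell x,2\lambda\ell y)$, which is the harmonic case of (2).

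Let $w=v-v_0$. Fix $\beta>0$ and put
$$\rho_{\mu,\pm}=\tfrac12(\beta\pm w^\mu/\beta),\qquad\text{so that}\qquad \rho_{\mu,+}^2-\rho_{\mu,-}^2=w^\mu.$$
If $w=0$, put $\rho_{\mu,\pm}=0$ instead. Let $\Pi$ be the finite-rank spectral projection onto $N\le1/\hbar$. Define $4n$ bounded operators
$$L_{\mu,\pm}=\hbar^{-1/2}\,\Pi\,D_{\pm\hbar e_\mu}\,\mathrm{Op}(\rho_{\mu,\pm})\,\Pi .$$
They describe jumps by $\pm\hbar e_\mu$ at the rates $\rho_{\mu,\pm}^2/\hbar$.

Apply the quoted theorem to these operators and to $H=\Pi\hat H_0/\hbar$. By uniqueness, $Y_t$ commutes with $\Pi$ and is the identity on the range of $1-\Pi$. Hence $e^{-it(1-\Pi)\hat H_0/\hbar}$ commutes with every $\Theta_sY_s$, and
$$U_t=e^{-it(1-\Pi)\hat H_0/\hbar}\,\Theta_tY_t$$
extends to a strongly continuous unitary group on $L^2(\mathbb R^n)\otimes\mathcal F$. By Stone's theorem, $U_t=\exp(-it\hat H_{\rm hidden}/\hbar)$ with $\hat H_{\rm hidden}$ self-adjoint. Put
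$$\hat z_t=U_t^*(\hat z\otimes1)U_t,\qquad \mathcal T_t(O)=\langle\Omega|U_t^*(O\otimes1)U_t|\Omega\rangle,\qquad \mathcal D=\bigcap_k\mathrm{Dom}(N^k\otimes1).$$
Neither $\hat H_{\rm hidden}$ nor the state $\Omega$ of the field depends on the classical initial point.

**Theorem 2.** *Let $\mathcal H_1,\mathcal H_2$ be any real polynomials.*

*(a) For all $t\in\mathbb R$, the operators $\hat z_t$ form an $\hbar$-representation of $\mathcal V_n$ on $\mathcal D$.*

*(b) Suppose the flow of a compact set $K$ exists for $0\le t\le\tau$. Let $f$ be smooth and supported in $K$, and put $f_t=f\circ\varphi_{-t}$. Then, uniformly on $[0,\tau]$,*
$$\|\mathcal T_t(\mathrm{Op}(f_t))-\mathrm{Op}(f)\|=O(\hbar).$$
*For a complete flow this gives $\mathcal T_t(\mathrm{Op}(f))=\mathrm{Op}(f\circ\varphi_t)+O(\hbar)$ for all $f\in C_c^\infty$ and $t\ge0$.*

*(c) With $\Psi=\psi_{z_0}\otimes\Omega$, the operators $\hat z_t$ quantize the trajectory starting at $z_0$, on any interval $[0,\tau]$ on which it exists. The defect is $O(\hbar^{1/2})$ for every ordering whose coefficients are polynomial in $\hbar$.*

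*(d) In the harmonic case the defect is zero for a suitable ordering. For $n=2$ and $\lambda=1$, the operators solve the quantum equations of [5, §2.4] with $\hat R=\hat C=0$.*

Let $\mathcal L$ be the expression (6) with the operators $L_{\mu,\pm}$ and with $H=\hat H_0/\hbar$.

**Lemma.** *There are differential operators $G_j$ with polynomial coefficients and of order at most $j+1$, with $G_j1=0$ and $G_0=v\cdot\nabla$, such that for every $M$*
$$\mathcal L\,\mathrm{Op}(f)=\sum_{j<M}\hbar^j\,\mathrm{Op}(G_jf)+O(\hbar^M).$$
*The estimate is in operator norm, uniformly for $f$ in bounded subsets of $\mathbb C+C_c^\infty$.*

*Proof.* Since $\mathcal L1=0$, we may take $f\in C_c^\infty$. Put $\|\psi\|_k=\|N^k\psi\|$. The following bounds are uniform in $\hbar\le1$.

* A polynomial in $\hat z$ of degree at most $2d$ is bounded from $\|\cdot\|_{k+d}$ to $\|\cdot\|_k$. This is seen by writing it in creation and annihilation operators.
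* The operators $\Pi$ and $D_{\pm\hbar e_\mu}$ are bounded for each norm $\|\cdot\|_k$.
* $\|(1-\Pi)\psi\|_k\le\hbar^M\|\psi\|_{k+M}$ for every $M$.
* $N^k\mathrm{Op}(f)N^k$ is bounded for each $k$, by (W1) and (W2).

So a product of such factors that contains both $\mathrm{Op}(f)$ and $1-\Pi$ has norm $O(\hbar^\infty)$. We may therefore delete every $\Pi$ from $\mathcal L\,\mathrm{Op}(f)$.

Writing $\hat\rho=\mathrm{Op}(\rho_{\mu,\pm})$ and using (W3), we are left with
$$\frac i\hbar[\hat H_0,\mathrm{Op}(f)]+\frac1\hbar\sum_{\mu,\pm}\Big(\hat\rho\,\mathrm{Op}\big(f(\cdot\pm\hbar e_\mu)-f\big)\,\hat\rho-\tfrac12\big[\hat\rho,[\hat\rho,\mathrm{Op}(f)]\big]\Big).$$
Expand by Taylor's formula and (W1), and estimate the remainder by (W2). Each term with $\hbar^j$ has at least one and at most $j+1$ derivatives on $f$. The double commutator is $O(\hbar^2)$, so
$$G_0=v_0\cdot\nabla+\sum_\mu(\rho_{\mu,+}^2-\rho_{\mu,-}^2)\,\partial_\mu=v\cdot\nabla.\qquad∎$$

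*Proof of Theorem 2.* (a) The group $U_t$ commutes with $\Pi$. On the range of $1-\Pi$ it equals $e^{-it\hat H_0/\hbar}\otimes\Theta_t$, which commutes with $N$. Hence $U_t\mathcal D=\mathcal D$. Moreover, for $\Psi\in\mathcal D$ the vector $N^kU_t\Psi$ is continuous in $t$, and
$$\|N^kU_t\Psi\|\le\hbar^{-k}\|\Psi\|+\|N^k\Psi\|.\tag{7}$$
The relations hold on $\mathcal D$ at $t=0$, and conjugation by $U_t$ preserves them.

(b) Let $f$ be a constant plus a smooth function supported in $K$, and extend $f_t$ by that constant outside $\varphi_t(K)$.

For $O\in\mathrm{Op}(\mathbb C+C_c^\infty)$, the first two commutators of $O$ with $(1-\Pi)\hat H_0$ are bounded. Conjugation by $e^{-it(1-\Pi)\hat H_0/\hbar}$ fixes $\Pi\hat H_0$ and all $L_{\mu,\pm}$. It follows that $\frac d{ds}\mathcal T_s(O)=\mathcal T_s(\mathcal LO)$ in norm for $s\ge0$.

The maps $\mathcal T_s$ are contractions, and $\partial_sf_s=-G_0f_s$. Integrating the derivative of $\mathcal T_s(\mathrm{Op}(f_s))$ and using the Lemma, we obtain
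$$\mathcal T_t(\mathrm{Op}(f_t))=\mathrm{Op}(f)+\sum_{1\le j<M}\hbar^j\int_0^t\mathcal T_s(\mathrm{Op}(G_jf_s))\,ds+O(\hbar^M).\tag{8}$$
The case $M=1$ is (b).

(c) Let $K$ be a small closed ball about $z_0$ whose flow exists on $[0,\tau]$. Write $\langle O\rangle_t=\langle U_t\Psi,(O\otimes1)U_t\Psi\rangle$. We claim that, for $f$ as in the proof of (b),
$$f=O(|z-z_0|^k)\quad\Longrightarrow\quad\langle\mathrm{Op}(f_t)\rangle_t=O(\hbar^{k/2}),\tag{9}$$
uniformly in $t\in[0,\tau]$ and over $C^\infty$-bounded sets of such $f$.

For $k=0$ this follows from (W2). For $k>0$ we use induction and (8) with $M=\lceil k/2\rceil$. The first term contributes $O(\hbar^{k/2})$ by (W4). For $1\le j<M$, the functions $(G_jf_s)\circ\varphi_s$ form a bounded set and are supported in $K$. They vanish at $z_0$ to order at least $k-j-1\ge k-2j$. By induction, the $j$-th term contributes $O(\hbar^j\hbar^{(k-2j)/2})$. This proves (9).

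Now let $W$ be a product of $k$ of the operators $\hat z^\mu-z^\mu(t)$. By (W1), $W^*W=\mathrm{Op}(u)$ with $u=\sum_j\hbar^ju_j$, where $u_j$ is homogeneous of degree $2k-2j$ in $z-z(t)$. We must show that $\langle\mathrm{Op}(u)\rangle_t=O(\hbar^k)$.

Choose a real smooth $\chi$ supported in $K$ and equal to $1$ near $z_0$. By (9), $\langle\mathrm{Op}(\chi_tu)\rangle_t=O(\hbar^k)$. For the remaining part, (W1) gives
$$\mathrm{Op}((1-\chi_t)u)=\mathrm{Op}(u)\,\mathrm{Op}(1-\chi_t)+\mathrm{Op}(u'),$$
where $u'$ is supported in $\operatorname{supp}\nabla\chi_t$. Thus $u'$ vanishes near $z(t)$, and so does every term of the expansion of $(1-\chi_t)\#(1-\chi_t)$. By (9),
$$\langle\mathrm{Op}(u')\rangle_t=O(\hbar^\infty),\qquad \|\mathrm{Op}(1-\chi_t)U_t\Psi\|=O(\hbar^\infty).$$
By (7) and (W4), $\|\mathrm{Op}(u)U_t\Psi\|=O(\hbar^{-k})$. The Cauchy–Schwarz inequality shows that the remaining part is $O(\hbar^\infty)$.

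Together with the continuity noted in (a), this verifies Definition 3. Each term in the defect differs from its classical value times $\Psi$ by $O(\hbar^{1/2})$, and the classical values cancel. Hence $\Delta_\hbar=O(\hbar^{1/2})$.

(d) Here $U_t=e^{-it\hat H_0/\hbar}\otimes\Theta_t$. The Heisenberg equations are
$$\frac{d\hat z^\mu}{dt}=-\lambda\sum_{i<j}\Big(\hat\ell_{ij}\,\widehat{\{z^\mu,\ell_{ij}\}}+\widehat{\{z^\mu,\ell_{ij}\}}\,\hat\ell_{ij}\Big),$$
and their right sides form an ordering of $v$. For $n=2$ and $\lambda=1$ we have $\hat\ell_{12}=-(\hat Q\hat A+\hat P\hat B)$ and $[\hat Q,\hat A]=[\hat P,\hat B]=0$. With hats omitted, the equations become
$$\begin{aligned}\dot P&=-(PBQ+QBP+2QAQ), & \dot A&=AQB+BQA+2BPB,\\ \dot Q&=PAQ+QAP+2PBP, & \dot B&=-(APB+BPA+2AQA).\end{aligned}$$
These are the equations of [5] for $2\varepsilon_1=1$ and $\hat R=\hat C=0$. ∎

**Corollary.** *For the generic oscillator pair with any polynomial Hamiltonians $\mathcal H_1(P,Q)$ and $\mathcal H_2(A,B)$, the dynamics generated by $\hat H_{\rm hidden}$, with $\hat R_t=\hat C_t=0$, preserves all eighteen operator relations. A nonconstant trajectory of (3) has a quantization if and only if it lies in $R=C=0$, and this one dynamics quantizes all such trajectories.*

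### 2.4. Nonexistence of closed quantum equations

**Theorem 3.** *Suppose that the Hamiltonians are not harmonic. Then there is a proper algebraic subset $Z\subset\mathbb R^{2n}$ such that*
$$\liminf_{\hbar\to0}\ \hbar^{-1/2}\Delta_\hbar>0$$
*for every trajectory of (2) starting outside $Z$, every $\tau>0$, every quantization on $[0,\tau]$ and every ordering. The same holds for the oscillator pair and trajectories in $R=C=0$, whether or not $\hat R$ and $\hat C$ vanish.*

*Proof.* Take $Z$ from the Proposition. Suppose that $\Delta_\hbar=o(\hbar^{1/2})$ along a sequence $\hbar\to0$. We show that $z_0=z(0)$ is admissible, and hence lies in $Z$.

Let $\eta^\mu_t$ be the component of $\hbar^{-1/2}\delta^\mu_t\Psi$ orthogonal to $\Psi$. These vectors are uniformly bounded. Substituting $\hat z_s=z(s)+\delta_s$ gives
$$F^\mu_\hbar(\hat z_s)\Psi=F^\mu_\hbar(z(s))\Psi+\sum_\nu\partial_\nu F^\mu_\hbar(z(s))\,\delta^\nu_s\Psi+O(\hbar),$$
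where on the right $F_\hbar$ is evaluated on commuting variables. Project the vector in Definition 4 orthogonally to $\Psi$ and divide by $\hbar^{1/2}$. Uniformly in $t$, we get
$$\eta_t=\eta_0+\int_0^tDv(z(s))\,\eta_s\,ds+o(1).$$
By Gronwall's inequality, $\eta_t=D\varphi_t(z_0)\,\eta_0+o(1)$.

Since the operators are symmetric,
$$\pi_t^{\mu\nu}:=(i\hbar)^{-1}\langle\Psi,[\delta_t^\mu,\delta_t^\nu]\Psi\rangle=2\operatorname{Im}\langle\eta^\mu_t,\eta^\nu_t\rangle.$$
Pass to a subsequence along which $\pi_0$ converges to a matrix $\pi$. Then $\pi_t\to D\varphi_t\,\pi\,D\varphi_t^T$.

Finally, take the expectation of (4) at time $t$ and expand both sides about $z(t)$. By Definition 3,
$$\sum_{\mu,\nu}\pi_t^{\mu\nu}\,\partial_\mu m(z(t))\,\partial_\nu m'(z(t))=\{m,m'\}(z(t))+O(\hbar^{1/2}).$$
In the limit this is (5).

For the oscillator pair, apply the same argument to $P,Q,A,B$. Their operators represent the subpair $\mathcal V_2$. Their equations in (3) contain $R$ and $C$ only through $RC$, whose differential vanishes on $R=C=0$. So the other two components of $\eta$ drop out in the limit. ∎

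The obstruction also has a purely algebraic form. Take an ordering that is polynomial in $\hbar$, and solve $d\hat z_t/dt=F_\hbar(\hat z_t)$ by a formal power series in $t$, starting from the Schrödinger operators. At $\hbar=0$ the symbols of the solution are the Taylor series of $\varphi_t$. If the relations were preserved, the first order in $\hbar$ of (4) would give (5) at every point, with the canonical $\pi$. By the Proposition and Theorem 2(d), *some ordering preserves the relations formally if and only if the Hamiltonians are harmonic.*

### 2.5. Remarks on the scope of the results

The estimates in Theorem 2 use only the fact that $v$ is polynomial. Taking $(R,C)$ as a third canonical pair, one obtains a unitary dynamics whose classical limit is the whole system (3). It preserves the four relations among $p,q,a,b$. By Theorem 1, the other relations cannot all be kept as well.

The proof of Theorem 1 does not use $\varepsilon_1\neq0$. For the original pair of [1, §3.1] one has $\varepsilon_1=0$, and the subspace $R=C=0$ consists of equilibria. No nonconstant trajectory of that model has a quantization in the sense of Definition 3.

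If $\varepsilon_2+\tilde\varepsilon_2=0$, Theorems 2 and 3 still hold, but we do not classify the quantizable trajectories outside $R=C=0$.

Unlike the Hamiltonian of [5], $\hat H_{\rm hidden}$ acts on the auxiliary field as well, so it is not an element of the enveloping algebra of the Lie superalgebra. It depends on $\lambda$, $\beta$ and the cutoff $\Pi$. We claim neither uniqueness nor semiboundedness.

## 3. Conclusions.

The hidden Hamiltonian formulation and the preservation of the operator relations extend from harmonic oscillators to noncanonically coupled oscillators and tops with arbitrary polynomial Hamiltonians. The classical limit holds in operator norm with error $O(\hbar)$. Closed operator equations exist exactly in the harmonic case. In every other case, and for generic initial data, they must fail at order $\hbar^{1/2}$, and the dynamics constructed here attains this order.
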